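\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pd}{\partial}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{assume}[thm]{Assumption}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The viscous stochastic variational wave equation: a short proof]
{A short proof of well-posedness for the viscous variational
wave equation with transport noise}
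\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Pang's theorem that the viscous
variational wave equation with transport noise has a unique global
pathwise solution, continuous in $L^2_x$. In the equations for the sum
and the difference of the Riemann invariants, the quadratic source term
cancels. The only nonlinearity left is a bounded Lipschitz coefficient
in a skew-symmetric operator. One weighted comparison with the Galerkin
approximations then gives both existence and uniqueness on the original
probability space. The proof also reaches the endpoint moment, and it
allows Lipschitz noise coefficients and data with only two moments.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{Background}
This note concerns a viscous, randomly transported version of the
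variational wave equation
\[
\pd_{tt}^2u-c(u)\,\pd_x\big(c(u)\,\pd_xu\big)=0
\]
on $[0,T]\times\T$, where $\T=\R/\mathbb{Z}$. The deterministic equation
models orientation waves in nematic liquid crystals \cite{HS}. Its smooth
solutions can develop singularities \cite{GHZ}, and global weak solutions
of dissipative and of conservative type were constructed in \cite{ZZ} and
\cite{BZ}. Additive noise was treated by Guelmame and Vovelle \cite{GV}.

Pang \cite{Pang} added a viscosity $\nu>0$ and a transport noise to the
equations for the Riemann invariants $R=\pd_tu+c(u)\pd_xu$ and
$S=\pd_tu-c(u)\pd_xu$. With $\tilde c:=c'/(4c)$ and a real Brownian
motion $W$, his system reads, in It\^o form,
\begin{equation}\label{eq:vvw}
\begin{aligned}
\d R&=\big[\nu\pd_{xx}^2R+\pd_x(c(u)R)-\tilde c(u)(R-S)^2\big]\,\d t\\
&\qquad+\sigma\pd_x\big(\sigma\pd_x(R+S)\big)\,\d t
  +\sigma\pd_x(R+S)\,\d W,\\
\d S&=\big[\nu\pd_{xx}^2S-\pd_x(c(u)S)-\tilde c(u)(R-S)^2\big]\,\d t\\
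&\qquad+\sigma\pd_x\big(\sigma\pd_x(R+S)\big)\,\d t
  +\sigma\pd_x(R+S)\,\d W,
\end{aligned}
\end{equation}
together with the constraint
\begin{equation}\label{eq:constitutive}
2c(u)\,\pd_xu=R-S.
\end{equation}

\begin{assume}\label{as:coeff}
The wave speed $c\in C^1(\R)$ satisfies $\kappa^{-1}\le c\le\kappa$ and
$|c'|\le\kappa$ for some $\kappa>1$, and $\sigma\in W^{1,\infty}(\T)$.
\end{assume}

The constraint is solved as in \cite[(1.8)]{Pang}. For $q\in L^2(\T)$,
let $\pd_x^{-1}q$ be the periodic primitive of $q-\int_\T q\,\d x$ that
has mean zero. Set $F(r):=\int_0^rc(s)\,\d s$ and
\begin{equation}\label{eq:u}
\mathfrak u(q):=F^{-1}\big(\tfrac12\pd_x^{-1}q\big),
\qquad u:=\mathfrak u(R-S).
\end{equation}
Then \eqref{eq:constitutive} holds whenever $R-S$ has mean zero.

We prove the following theorem.

\begin{thm}\label{thm:main}
Let Assumption \ref{as:coeff} hold and let $p_0\ge1$. Let
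$(R^0,S^0)\in L^{2p_0}(\Omega;L^2(\T)^2)$ be $\mathcal F_0$-measurable,
with $\int_\T(R^0-S^0)\,\d x=0$ a.s. Then
\eqref{eq:vvw}--\eqref{eq:u} has a unique pathwise solution $(R,S)$ with
these data, in the sense of Definition \ref{def:sol}. Almost surely,
$R,S\in C([0,T];L^2(\T))$ and $u\in C([0,T]\times\T)$. Moreover,
\begin{equation}\label{eq:main}
\begin{aligned}
\Ex\sup_{t\le T}\norm{(R,S)(t)}_{L^2_x}^{2p_0}
&+\Ex\Big(\int_0^T\norm{(R,S)}_{H^1_x}^2\,\d t\Big)^{p_0}\\
&+\Ex\norm{u}_{C([0,T]\times\T)}^{2p_0}
\le C\,\Ex\norm{(R^0,S^0)}_{L^2_x}^{2p_0},
\end{aligned}
\end{equation}
where $C$ depends only on $p_0,T,\nu,\kappa$ and
$\norm{\sigma}_{W^{1,\infty}}$.
\end{thm}

This contains the main theorem of \cite{Pang} (Theorem 1.2 there), which
assumes $p_0>2$ and $\sigma\in W^{2,\infty}(\T)$, and gives
$R,S\in L^{\overline p}(\Omega;C([0,T];L^2(\T)))$ for
$\overline p<2p_0$.

\subsection{The nonlinearity}
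To our knowledge, the only earlier proof is that of \cite{Pang}. The
source term $\tilde c(u)(R-S)^2$ is quadratic, and its coefficient
$\tilde c$ is merely continuous. Pang therefore smooths $c$ and truncates
the square in a two-level Galerkin scheme. He obtains martingale
solutions from tightness and the Skorokhod--Jakubowski theorem, and
proves uniqueness with commutator estimates and a stochastic Gronwall
lemma. The Gy\"ongy--Krylov lemma then yields pathwise solutions.

All of these steps can be avoided. Put $v:=R+S$ and $q:=R-S$. By
\eqref{eq:constitutive} we have $\pd_xc(u)=2\tilde c(u)q$, so that
\begin{equation}\label{eq:cancel}
\pd_x(c(u)q)-2\tilde c(u)q^2=c(u)\,\pd_xq .
\end{equation}
The sum and the difference of the equations \eqref{eq:vvw} become
\begin{equation}\label{eq:vq}
\begin{aligned}
\d v&=\big[\nu\pd_{xx}^2v+c(u)\,\pd_xq
  +2\sigma\pd_x(\sigma\pd_xv)\big]\,\d t+2\sigma\pd_xv\,\d W,\\
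\d q&=\big[\nu\pd_{xx}^2q+\pd_x(c(u)v)\big]\,\d t .
\end{aligned}
\end{equation}
Neither the square nor $c'$ appears. The system is linear except for the
coefficient $c(u)$, which is bounded and is a Lipschitz function of $q$,
from $L^2_x$ to $L^\infty_x$. The drift consequently has linear growth
and is locally monotone.

In the inviscid case $v$ and $q$ are just the familiar variables
$\pd_tu$ and $2c(u)\pd_xu$. The formula for $\pd_xc(u)$ and the Lipschitz
bound on $\mathfrak u$ both occur in \cite[Section 4]{Pang}, where they
serve to estimate differences of solutions. Our contribution is to base
the whole proof on \eqref{eq:vq}.

\subsection{Strategy and outline of paper}
Section \ref{sec:galerkin} derives the structural inequalities for
\eqref{eq:vq} and bounds its Galerkin approximations. Section
\ref{sec:cont} proves temporal continuity and It\^o's formula for the
squared norm, by Fourier truncation. Section \ref{sec:pathwise} compares
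the Galerkin sequence with a given process. Taking that process to be a
weak limit of the sequence gives existence. Taking it to be an arbitrary
solution gives uniqueness.

The techniques that we apply to \eqref{eq:vq} are known. Comparing
Galerkin approximations with their weak limit is Breckner's method for
the stochastic Navier--Stokes equations \cite{Br}. The exponential weight
is used in \cite{Sch}, and in the local monotonicity method of
\cite{MS,LR10}. Proposition \ref{prop:ito} is a special case of the It\^o
formula of Pardoux and Krylov--Rozovskii (see
\cite[Theorem 4.2.5]{LR15}), and its proof is a Fourier version of the
Cauchy argument in \cite[Section 5]{Pang}. The main theorem of
\cite{LR10} excludes gradient noise. However, once Lemmas
\ref{lem:structure} and \ref{lem:equiv} are available, one could finish
by quoting the abstract result \cite[Theorem 2.4]{GHV} or, for $p_0=1$,
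\cite[Corollary 3.2]{GG}.

We use none of these results, since a direct argument is short. We take
for granted only finite-dimensional It\^o calculus, including the
Burkholder--Davis--Gundy (BDG) inequality and the solvability of ordinary
SDEs, Gronwall's lemma, and the weak sequential compactness of balls in a
Hilbert space.

\subsection{Definition of solutions}
Fix a probability space $(\Omega,\mathcal F,\mathbb P)$ with a complete,
right-continuous filtration $\{\mathcal F_t\}_{t\in[0,T]}$, and an
$\{\mathcal F_t\}$-Brownian motion $W$.

\begin{defin}[Pathwise solutions]\label{def:sol}
An adapted $L^2(\T)^2$-valued process $(R,S)$ is a pathwise solution with
data $(R^0,S^0)$ if:
\begin{itemize}
\item[(i)] $R,S\in L^2(\Omega\times[0,T];H^1(\T))$;
\item[(ii)] for each $\varphi\in C^1(\T)$, the processes
$\int_\T R\varphi\,\d x$ and $\int_\T S\varphi\,\d x$ are progressively
measurable and a.s.\ continuous;
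\item[(iii)] with $u$ given by \eqref{eq:u}, for each
$\varphi\in C^2(\T)$ and $t\in[0,T]$, a.s.,
\begin{align*}
&\int_\T\varphi\,(U(t)-U^0)\,\d x\\
&\quad=-\int_0^t\!\!\int_\T\Big[\pd_x\varphi\,\big(\nu\pd_xU\pm c(u)U\big)
 +\varphi\,\tilde c(u)(R-S)^2\Big]\,\d x\,\d s\\
&\qquad-\int_0^t\!\!\int_\T\sigma\,\pd_x(\sigma\varphi)\,\pd_x(R+S)\,\d x\,\d s
 -\int_0^t\!\!\int_\T\pd_x(\sigma\varphi)\,(R+S)\,\d x\,\d W,
\end{align*}
both for $U=R$ with the upper sign and for $U=S$ with the lower sign.
\end{itemize}
\end{defin}

Definitions 1.3 and 1.4 of \cite{Pang} also require the left side of
\eqref{eq:main} to be finite. Thus the solution of Theorem \ref{thm:main}
is a solution in Pang's sense, and we prove uniqueness in a class that
contains his.

\section{Galerkin approximations}\label{sec:galerkin}

\subsection{The system for the sum and the difference}
For $s\in\{-1,0,1\}$, let $H^s:=H^s(\T;\R^2)$, with norm $\norm{\cdot}_s$.
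Here $\norm{X}_1^2=\norm{X}_0^2+\norm{\pd_xX}_0^2$, and
$\norm{\cdot}_{-1}$ is the dual norm. We write $\ip{\cdot}{\cdot}$ for the
inner product of $H^0$ and for the duality between $H^{-1}$ and $H^1$.
Let $\HH^s$ be the Hilbert space of progressively measurable elements of
$L^2(\Omega\times[0,T];H^s)$.

Let $\bP_N$ be the projection onto trigonometric polynomials of degree at
most $N$, and let $\bQ_N:=I-\bP_N$. These projections are symmetric for
$\ip{\cdot}{\cdot}$ and orthogonal in each $H^s$. Also $\bQ_N\to0$
strongly on $H^s$, and hence on $\HH^s$ by dominated convergence.

For $X=(v,q)\in H^1$ and $b\in L^\infty(\T)$, define
\begin{align*}
LX&:=\big(\nu\pd_{xx}^2v+2\sigma\pd_x(\sigma\pd_xv),\ \nu\pd_{xx}^2q\big),
& GX&:=(2\sigma\pd_xv,\ 0),\\
B_bX&:=\big(b\,\pd_xq,\ \pd_x(bv)\big),
& a(X)&:=c(\mathfrak u(q)).
\end{align*}
The linear maps $L:H^1\to H^{-1}$ and $G:H^1\to H^0$ are bounded. The
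drift of \eqref{eq:vq} is
\[
A(X):=LX+B_{a(X)}X .
\]

\begin{lem}\label{lem:structure}
There is a constant $K=K(\nu,\kappa,\norm{\sigma}_{W^{1,\infty}})$ such
that, for all $X,Y\in H^1$ and $Z:=X-Y$,
\begin{gather}
\norm{A(X)-A(Y)}_{-1}\le K(1+\norm{Y}_1)\norm{Z}_1,\label{eq:lip}\\
2\ip{A(X)-A(Y)}{Z}+\norm{GZ}_0^2+\nu\norm{Z}_1^2
 \le K(1+\norm{Y}_1^2)\norm{Z}_0^2,\label{eq:mono}\\
|\ip{GZ}{Z}|\le K\norm{Z}_0^2.\label{eq:noise}
\end{gather}
\end{lem}

\begin{proof}
A continuous function of mean zero vanishes somewhere, so
$\norm{\pd_x^{-1}q}_{L^\infty}\le\norm{q-\int_\T q\,\d x}_{L^1}
\le\norm{q}_{L^2}$. Since $F^{-1}$ and $c$ are $\kappa$-Lipschitz,
\begin{equation}\label{eq:ulip}
\norm{\mathfrak u(q_1)-\mathfrak u(q_2)}_{L^\infty}
 \le\kappa\norm{q_1-q_2}_{L^2},\qquad
\norm{a(X)-a(Y)}_{L^\infty}\le\kappa^2\norm{Z}_0 .
\end{equation}
Write $Z=(v,q)$. From
$\ip{B_bZ}{(\varphi,\psi)}=\int_\T b\,(\varphi\,\pd_xq-v\,\pd_x\psi)\,\d x$
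we read off
\[
\ip{B_bZ}{Z}=0,\qquad\norm{B_bZ}_{-1}\le\norm{b}_{L^\infty}\norm{Z}_1 .
\]
As $|a(X)|\le\kappa$, the bound \eqref{eq:lip} now follows from
\eqref{eq:ulip} and the splitting
\[
A(X)-A(Y)=LZ+B_{a(X)}Z+B_{a(X)-a(Y)}Y .
\]
In $2\ip{LZ}{Z}+\norm{GZ}_0^2$, the two terms
$\mp4\int_\T\sigma^2|\pd_xv|^2\,\d x$ cancel, leaving
\[
2\ip{LZ}{Z}+\norm{GZ}_0^2
=-2\nu\norm{\pd_xZ}_0^2-4\int_\T\sigma\,\pd_x\sigma\,v\,\pd_xv\,\d x .
\]
By the splitting, the left side of \eqref{eq:mono} is therefore at most
\[
-\nu\norm{Z}_1^2+2\nu\norm{Z}_0^2
+\big(4\norm{\sigma\pd_x\sigma}_{L^\infty}+2\kappa^2\norm{Y}_1\big)
 \norm{Z}_0\norm{Z}_1 ,
\]
and Young's inequality gives \eqref{eq:mono}. Finally,
$\ip{GZ}{Z}=-\int_\T\pd_x\sigma\,v^2\,\d x$, which gives
\eqref{eq:noise}.
\end{proof}

Since $A(0)=0$, the choice $Y=0$ yields
\begin{equation}\label{eq:growth}
\norm{A(X)}_{-1}\le K\norm{X}_1,\qquad
2\ip{A(X)}{X}+\norm{GX}_0^2+\nu\norm{X}_1^2\le K\norm{X}_0^2 .
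\end{equation}
In particular, $A$ maps $\HH^1$ into $\HH^{-1}$.

Let $X\in\HH^1$, $f\in\HH^{-1}$, $g\in\HH^0$, and let
$\xi\in L^2(\Omega;H^0)$ be $\mathcal F_0$-measurable. We say that
$\d X=f\,\d t+g\,\d W$ with $X(0)=\xi$ if, for every $N$,
\begin{equation}\label{eq:meaning}
\bP_NX(t)=\bP_N\xi+\int_0^t\bP_Nf\,\d s+\int_0^t\bP_Ng\,\d W
\quad\text{for a.e.\ }(\omega,t).
\end{equation}
From now on $(R^0,S^0)$ is as in Theorem \ref{thm:main}, and
$X^0:=(R^0+S^0,R^0-S^0)$.

\begin{lem}\label{lem:equiv}
If $(R,S)$ is a pathwise solution, then $X=(R+S,R-S)$ belongs to $\HH^1$
and solves
\begin{equation}\label{eq:X}
\d X=A(X)\,\d t+GX\,\d W,\qquad X(0)=X^0 .
\end{equation}
Conversely, if $X=(v,q)\in\HH^1$ solves \eqref{eq:X}, is adapted, and has
continuous paths in $H^0$, then $(R,S)=\frac12(v+q,v-q)$ is a pathwise
solution. In both cases \eqref{eq:constitutive} holds.
\end{lem}

\begin{proof}
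The Fourier coefficients of a pathwise solution are progressively
measurable, so $X\in\HH^1$. In both directions these coefficients are
continuous in $t$. Hence \eqref{eq:X} says that \eqref{eq:vq} holds for
every $t$, a.s., when tested against trigonometric polynomials. By
density in $H^1$ and the It\^o isometry, it is equivalent to test against
all of $C^2(\T)$.

The difference of the two equations in Definition \ref{def:sol}(iii) is
exactly the weak form of the $q$-equation in \eqref{eq:vq}. Testing it
with $\varphi=1$ shows that $q(t)$ has mean zero, which gives
\eqref{eq:constitutive}. For a.e.\ $(\omega,t)$ we have $q\in H^1(\T)$,
hence $u\in C^1(\T)$ and
$\pd_xc(u)=c'(u)q/(2c(u))=2\tilde c(u)q$. So \eqref{eq:cancel} holds, and
it identifies the sum of the two equations with the weak form of the
$v$-equation.
\end{proof}

\subsection{The Galerkin scheme and \emph{a priori} estimates}
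On the finite-dimensional space $\bP_NH^0$, consider
\begin{equation}\label{eq:galerkin}
\d X_N=\bP_NA(X_N)\,\d t+\bP_NGX_N\,\d W,\qquad X_N(0)=\bP_NX^0 .
\end{equation}
By \eqref{eq:lip} and \eqref{eq:growth}, the coefficients are locally
Lipschitz and of linear growth. An ordinary SDE with such coefficients
and an $\mathcal F_0$-measurable initial value has a unique continuous
adapted solution on $[0,T]$ (see, e.g., \cite[Theorem 3.1.1]{LR15}). By
It\^o's formula, \eqref{eq:growth}, and
$\norm{\bP_NGX_N}_0\le\norm{GX_N}_0$, the process $X=X_N$ satisfies,
a.s.\ for all $t$,
\begin{equation}\label{eq:energy}
\norm{X(t)}_0^2+\nu\int_0^t\norm{X}_1^2\,\d s
\le\norm{X^0}_0^2+K\int_0^t\norm{X}_0^2\,\d s
 +2\int_0^t\ip{GX}{X}\,\d W .
\end{equation}

The next lemma will be applied both to $X_N$ and to the solution.

\begin{lem}\label{lem:moments}
Let $X$ be a continuous adapted $H^0$-valued process with paths in
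$L^2([0,T];H^1)$ that satisfies \eqref{eq:energy}. For $1\le p\le p_0$
there is $C=C(p,K,T)$ such that
\[
\Ex\Big(\sup_{t\le T}\norm{X(t)}_0^2
 +\nu\int_0^T\norm{X}_1^2\,\d t\Big)^p\le C\,\Ex\norm{X^0}_0^{2p}.
\]
\end{lem}

\begin{proof}
Let $e(t):=\sup_{s\le t}\norm{X(s)}_0^2+\nu\int_0^t\norm{X}_1^2\,\d s$ and
$\tau_k:=T\wedge\inf\{t:e(t)\ge k\}$. Then
$e_k(t):=e(t\wedge\tau_k)\le\max\{k,\norm{X^0}_0^2\}$ has a finite $p$th
moment. Let $\mathcal M$ be the last term of \eqref{eq:energy}, stopped
at $\tau_k$. We have
\[
\tfrac12e_k(t)\le\norm{X^0}_0^2+K\int_0^te_k\,\d s
 +\sup_{s\le t}|\mathcal M(s)| .
\]
By \eqref{eq:noise} and the BDG, Young and H\"older inequalities, for any
$\varepsilon>0$,
\[
\Ex\sup_{s\le t}|\mathcal M(s)|^p
\le C\,\Ex\Big(e_k(t)\int_0^te_k\,\d s\Big)^{p/2}
\le\varepsilon\,\Ex e_k(t)^p+C_\varepsilon\int_0^t\Ex e_k^p\,\d s .
\]
Taking $\varepsilon$ small gives
$\Ex e_k(t)^p\le C\,\Ex\norm{X^0}_0^{2p}+C\int_0^t\Ex e_k^p\,\d s$. Apply
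Gronwall's lemma and let $k\uparrow\infty$.
\end{proof}

The case $p=1$ and \eqref{eq:growth} give
\begin{equation}\label{eq:bounded}
\sup_N\big(\norm{X_N}_{\HH^1}+\norm{A(X_N)}_{\HH^{-1}}\big)<\infty .
\end{equation}

\section{Temporal continuity}\label{sec:cont}

\begin{prop}\label{prop:ito}
Suppose that $\d X=f\,\d t+g\,\d W$ with $X(0)=\xi$, in the sense of
\eqref{eq:meaning}. Then $X$ has an adapted representative in
$L^2(\Omega;C([0,T];H^0))$. For this representative, a.s.\ for all $t$,
\begin{equation}\label{eq:ito}
\norm{X(t)}_0^2=\norm{\xi}_0^2
 +\int_0^t\big(2\ip{f}{X}+\norm{g}_0^2\big)\,\d s
 +2\int_0^t\ip{g}{X}\,\d W .
\end{equation}
\end{prop}

\begin{proof}
Let $Y_N$ be the right side of \eqref{eq:meaning}. It is a continuous
finite-dimensional It\^o process with
$\Ex\sup_t\norm{Y_N}_0^2<\infty$. Let $(\Pi,Y)$ stand for either
$(\bP_N,Y_N)$ or $(\bP_M-\bP_N,Y_M-Y_N)$ with $M>N$. Since $Y=\Pi X$
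a.e., the ordinary It\^o formula gives
\begin{equation}\label{eq:itoN}
\norm{Y(t)}_0^2=\norm{\Pi\xi}_0^2
 +\int_0^t\big(2\ip{\Pi f}{\Pi X}+\norm{\Pi g}_0^2\big)\,\d s
 +2\int_0^t\ip{\Pi g}{Y}\,\d W .
\end{equation}
For any $h\in\HH^0$ and any continuous adapted $H^0$-valued $V$, the BDG
and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:bdg}
\Ex\sup_{t\le T}\Big|\int_0^t\ip{h}{V}\,\d W\Big|
\le C\,\norm{h}_{\HH^0}\Big(\Ex\sup_{t\le T}\norm{V}_0^2\Big)^{1/2}.
\end{equation}
Using this in \eqref{eq:itoN} and absorbing by Young's inequality, we get
\[
\Ex\sup_{t\le T}\norm{Y}_0^2\le C\big(\Ex\norm{\Pi\xi}_0^2
 +\norm{\Pi f}_{\HH^{-1}}^2+\norm{\Pi X}_{\HH^1}^2
 +\norm{\Pi g}_{\HH^0}^2\big).
\]
For $\Pi=\bP_M-\bP_N$, the right side tends to zero as
$M,N\uparrow\infty$. So $Y_N$ converges in $L^2(\Omega;C([0,T];H^0))$.
Its limit is adapted, and it represents $X$ because $\bP_NX\to X$ in
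$\HH^0$.

Now take $\Pi=\bP_N$ in \eqref{eq:itoN} and let $N\uparrow\infty$. The
stochastic integrals converge by \eqref{eq:bdg}, because
$\ip{\bP_Ng}{Y_N}-\ip{g}{X}=\ip{g}{Y_N-X}$. The other terms converge in
$L^1(\Omega;C([0,T]))$ as well, and \eqref{eq:ito} follows.
\end{proof}

\section{Existence and uniqueness of pathwise solutions}
\label{sec:pathwise}

\subsection{Comparison with the Galerkin approximations}

\begin{prop}\label{prop:compare}
Let $X\in\HH^1$ and $f\in\HH^{-1}$ satisfy $\d X=f\,\d t+GX\,\d W$ with
$X(0)=X^0$. Set
\[
\rho(t):=\exp\Big(-K\int_0^t(1+\norm{X}_1^2)\,\d s\Big)\in(0,1].
\]
Then, as $N\uparrow\infty$,
\begin{equation}\label{eq:compare}
\nu\,\Ex\int_0^T\rho\,\norm{X_N-X}_1^2\,\d t
\le2\,\Ex\int_0^T\rho\,\ip{A(X)-f}{X_N-X}\,\d t+o(1).
\end{equation}
\end{prop}

\begin{proof}
The difference $Z:=X_N-X$ satisfies
\[
\d Z=(\bP_NA(X_N)-f)\,\d t+g\,\d W,\qquad Z(0)=-\bQ_NX^0,
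\]
with $g:=\bP_NGZ-\bQ_NGX$. By orthogonality, and since
$\bP_NZ=Z+\bQ_NX$,
\begin{align*}
\norm{g}_0^2&\le\norm{GZ}_0^2+\norm{\bQ_NGX}_0^2,\\
\ip{\bP_NA(X_N)-f}{Z}
&=\ip{A(X_N)-A(X)}{Z}+\ip{A(X)-f}{Z}+\ip{A(X_N)}{\bQ_NX}.
\end{align*}
Apply Proposition \ref{prop:ito} to $Z$, and then the product rule to
$\rho\norm{Z}_0^2$. Use \eqref{eq:mono} with $(X_N,X)$ in place of
$(X,Y)$. The derivative of $\rho$ cancels the right side of
\eqref{eq:mono}, so
\begin{align*}
\d\big(\rho\norm{Z}_0^2\big)+\nu\rho\norm{Z}_1^2\,\d t
&\le2\rho\,\ip{A(X)-f}{Z}\,\d t+2\rho\,\ip{g}{Z}\,\d W\\
&\quad+\rho\big(2\ip{A(X_N)}{\bQ_NX}+\norm{\bQ_NGX}_0^2\big)\,\d t .
\end{align*}
By \eqref{eq:bdg} with $h=\rho g$, the stochastic integral has an
integrable supremum, so it is a martingale. Integrating over $[0,T]$ and
taking expectations gives \eqref{eq:compare} with the remainder
\[
\Ex\norm{\bQ_NX^0}_0^2
+2\norm{A(X_N)}_{\HH^{-1}}\norm{\bQ_NX}_{\HH^1}
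+\norm{\bQ_NGX}_{\HH^0}^2 .
\]
This tends to zero by \eqref{eq:bounded} and the strong convergence
$\bQ_N\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
\emph{Step 1: Existence for \eqref{eq:X}.}
By \eqref{eq:bounded}, along a subsequence, $X_N\rightharpoonup X$ in
$\HH^1$ and $A(X_N)\rightharpoonup f$ in $\HH^{-1}$. For fixed $M$ and
$N\ge M$, \eqref{eq:galerkin} gives
\[
\bP_MX_N(t)=\bP_MX^0+\int_0^t\bP_MA(X_N)\,\d s+\int_0^t\bP_MGX_N\,\d W .
\]
The two integrals, as elements of $\HH^0$, are bounded linear functions
of $A(X_N)\in\HH^{-1}$ and of $X_N\in\HH^1$, respectively. They therefore
pass to the weak limit, and $\d X=f\,\d t+GX\,\d W$ with $X(0)=X^0$.

Since $\rho\,(A(X)-f)$ is a fixed element of $\HH^{-1}$, the right side
of \eqref{eq:compare} tends to zero along the subsequence. Hence
$\sqrt\rho\,(X_N-X)\to0$ in $\HH^1$. Put
$w:=\sqrt\rho/(1+\norm{X}_1)\in(0,1]$. By \eqref{eq:lip},
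\[
\big\|w\,\big(A(X_N)-A(X)\big)\big\|_{\HH^{-1}}
\le K\big\|\sqrt\rho\,(X_N-X)\big\|_{\HH^1}\to0 .
\]
On the other hand, $w\,(A(X_N)-A(X))\rightharpoonup w\,(f-A(X))$ in
$\HH^{-1}$. So $f=A(X)$, and $X$ solves \eqref{eq:X}.

\smallskip
\emph{Step 2: Continuity and moments.}
Take the continuous representative of $X=(v,q)$ given by Proposition
\ref{prop:ito}. By Lemma \ref{lem:equiv}, $(R,S):=\frac12(v+q,v-q)$ is a
pathwise solution. By \eqref{eq:ito} and \eqref{eq:growth}, $X$ satisfies
\eqref{eq:energy}. Lemma \ref{lem:moments} with $p=p_0$ then bounds the
first two terms of \eqref{eq:main}. By \eqref{eq:ulip}, the map
$\mathfrak u:L^2(\T)\to C(\T)$ is Lipschitz, and $\mathfrak u(0)=0$. So
$u=\mathfrak u(q)$ is a.s.\ continuous on $[0,T]\times\T$, and the third
term of \eqref{eq:main} is bounded by a multiple of the first.

\smallskip
\emph{Step 3: Uniqueness.}
By Lemma \ref{lem:equiv}, two pathwise solutions with the same data give
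solutions $X,X'\in\HH^1$ of \eqref{eq:X}. Let $\rho,\rho'$ be their
weights. For each of them, Proposition \ref{prop:compare} applies with no
integral on the right side of \eqref{eq:compare}. Thus
$\sqrt\rho\,(X_N-X)\to0$ and $\sqrt{\rho'}\,(X_N-X')\to0$ in $\HH^1$, and
the triangle inequality gives
\[
\Ex\int_0^T\min\{\rho,\rho'\}\,\norm{X-X'}_1^2\,\d t=0 .
\]
The weights are positive, so $X=X'$ for a.e.\ $(\omega,t)$. Their Fourier
coefficients are a.s.\ continuous in $t$ by Definition \ref{def:sol}(ii).
Hence, a.s., $X(t)=X'(t)$ for all $t\in[0,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br}
H.~Breckner,
\emph{Galerkin approximation and the strong solution of the
Navier--Stokes equation},
J. Appl. Math. Stochastic Anal. \textbf{13} (2000), 239--259.

\bibitem{BZ}
A.~Bressan and Y.~Zheng,
\emph{Conservative solutions to a nonlinear variational wave equation},
Comm. Math. Phys. \textbf{266} (2006), 471--497.

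\bibitem{GG}
S.~Geiss and B.~Gess,
\emph{Non-local to local limit for stochastic conservation laws},
arXiv:2610.36099.

\bibitem{GHZ}
R.~T. Glassey, J.~K. Hunter and Y.~Zheng,
\emph{Singularities of a variational wave equation},
J. Differential Equations \textbf{129} (1996), 49--78.

\bibitem{GHV}
M.~V. Gnann, J.~Hoogendijk and M.~C. Veraar,
\emph{Higher order moments for SPDE with monotone nonlinearities},
arXiv:2203.15307.

\bibitem{GV}
B.~Guelmame and J.~Vovelle,
\emph{Global dissipative martingale solutions to the variational wave
equation with stochastic forcing},
arXiv:2403.03034.

\bibitem{HS}
J.~K. Hunter and R.~Saxton,
\emph{Dynamics of director fields},
SIAM J. Appl. Math. \textbf{51} (1991), 1498--1521.

\bibitem{LR10}
W.~Liu and M.~R\"ockner,
\emph{SPDE in Hilbert space with locally monotone coefficients},
J. Funct. Anal. \textbf{259} (2010), 2902--2922.

\bibitem{LR15}
W.~Liu and M.~R\"ockner,
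\emph{Stochastic Partial Differential Equations: An Introduction},
Universitext, Springer, 2015.

\bibitem{MS}
J.-L. Menaldi and S.~S. Sritharan,
\emph{Stochastic 2-D Navier--Stokes equation},
Appl. Math. Optim. \textbf{46} (2002), 31--53.

\bibitem{Pang}
P.~H.~C. Pang,
\emph{The viscous variational wave equation with transport noise},
Stoch. Partial Differ. Equ. Anal. Comput. \textbf{14} (2026).
Numbering refers to arXiv:2402.19386.

\bibitem{Sch}
B.~Schmalfuss,
\emph{Qualitative properties for the stochastic Navier--Stokes equation},
Nonlinear Anal. \textbf{28} (1997), 1545--1563.

\bibitem{ZZ}
P.~Zhang and Y.~Zheng,
\emph{Weak solutions to a nonlinear variational wave equation},
Arch. Ration. Mech. Anal. \textbf{166} (2003), 303--319.

\end{thebibliography}

\end{document}
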